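# Self-injective adjustment of graded rings, and ring spectra that satisfy Freyd's generating hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shepperson and Strickland proved that a connective, degreewise finite graded ring with $R_0=\mathbb Z/2$ can be made self-injective without changing it in a prescribed finite range of degrees. They conjectured the same for $R_0=\mathbb Z_p$. We prove the conjecture. More generally, we show that a connective graded ring has a split self-injective extension of this kind if and only if it is pure-injective over itself. The extension can moreover be chosen to carry a triangulated category of injective modules. These triangulations come from a topological theorem: every connective $\mathbb E_\infty$-ring is a retract of one that agrees with it in any prescribed range and satisfies the generating hypothesis. We also determine when the constructions can be kept of finite type over a local ring.

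## 1. Introduction

Graded rings are $\mathbb Z$-graded and graded-commutative. Their modules are graded, and elements and ideals are homogeneous. We call a graded ring $R$:

- *connective* if $R_n=0$ for $n<0$;
- *of finite type* if it is connective, $R_0$ is Noetherian, and each $R_n$ is a finitely generated $R_0$-module;
- *totally incoherent* if its only finitely presented ideals are $0$ and $R$;
- *pure-injective* if it is pure-injective (equivalently, algebraically compact) as a graded module over itself.

### Previous results

Freyd's generating hypothesis [F] asserts that $\pi_*$ is faithful on finite spectra. In the $p$-complete setting it implies that $\pi_*$ is also full, that its values are injective modules, and that the stable homotopy ring is totally incoherent [F, H]. Motivated by this, Shepperson and Strickland proved the following.

**Theorem** ([SS, Theorem 1.4]). *Let $R$ be connective, with $R_0=\mathbb Z/2$ and every $R_n$ finite. For each $N>0$ there is an injective ring map $R\to R'$, bijective in degrees $<N$, such that $R'$ satisfies the same hypotheses and is self-injective.*

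They conjectured that this remains true for $R_0=\mathbb Z_p$, which is the case relevant to the sphere.

They also defined a *triangulation structure* for $R$. This is a full subcategory $\mathcal N$ of the injective $R$-modules that contains $R$ and is closed under finite sums, retracts and the shifts $\Sigma^{\pm1}$, together with a triangulation of $(\mathcal N,\Sigma)$. We call $R$ *triangulable* if it has one. Triangulable rings are in particular self-injective. We will use the following result [SS, Proposition 12.6]:

$$\text{A connective triangulable ring with }R_0\text{ local is totally incoherent.}\tag{1.1}$$

No graded triangulation structures are constructed in [SS]. Hovey and Lockridge [HL] give examples that are finite products of graded fields and periodic exterior algebras. Lockridge [Lo] showed that the generating hypothesis holds in the derived category of a commutative ring exactly when the ring is von Neumann regular. Recent work disproves the comodule, motivic and equivariant analogues of Freyd's conjecture [MX, MSXZ]. To my knowledge, the conjecture of Shepperson and Strickland has remained open, and no connective local triangulable ring other than a field was known.

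### New results

Fix $N\ge1$. An *$N$-adjustment* of a connective ring $R$ is a connective ring $R'$ with ring maps $R\to R'\to R$ such that:

- the composite is the identity;
- both maps are bijective in degrees $<N$;
- every element of $\ker(R'\to R)$ is nilpotent.

The adjustment is *small* if each $R'_n/R_n$ has finite length over $R_0$.

**Theorem A.** *For any connective graded ring $R$, the following are equivalent.*

1. *$R$ is pure-injective.*
2. *$R$ has a self-injective $N$-adjustment.*
3. *$R$ has a triangulable $N$-adjustment.*

*Moreover, a ring concentrated in degrees $0,\dots,N-1$ has the form $R'/R'_{\ge N}$, with $R'$ connective and self-injective, if and only if it is pure-injective.*

**Theorem B.** *Let $R$ be of finite type, with $R_0$ local with residue field $k$.*

1. *$R$ has a self-injective $N$-adjustment if and only if $R_0$ is complete. In that case it has one that is small and totally incoherent.*
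2. *Suppose that $R_0$ is complete and $R\ne k$. Then $R$ has a triangulable $N$-adjustment of finite type if and only if $k$ is countable. In that case it has a small one.*

Here "countable" includes "finite". Taking $R_0=\mathbb Z_p$ in Theorem B(1) proves the Shepperson–Strickland conjecture, since $\mathbb Z_p$-modules of finite length are finite. Part (2) strengthens their theorem even when $R_0=\mathbb Z/2$.

Say that an $\mathbb E_\infty$-ring $B$ satisfies **GH** if $\pi_*$ is faithful on the homotopy category of perfect $B$-modules. Say that it satisfies **GH⁺** if this functor to $\pi_*B$-modules is fully faithful and takes injective values. An *$N$-adjustment* of a connective $\mathbb E_\infty$-ring $A$ is a retraction diagram $A\to B\to A$ of $\mathbb E_\infty$-rings that induces an $N$-adjustment on homotopy. Smallness is also read on homotopy. Pure-injectivity of $A$ is defined in Section 2.

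**Theorem C.** *Let $A$ be a connective $\mathbb E_\infty$-ring.*

1. *$A$ has an $N$-adjustment satisfying GH.*
2. *$A$ has an $N$-adjustment satisfying GH⁺ if and only if $A$ is pure-injective.*
3. *Suppose that $\pi_*A$ is of finite type, and that $\pi_0A$ has countably many maximal ideals, all with countable residue field. Then $A$ has a small $N$-adjustment satisfying GH. If $\pi_0A$ is complete local, this adjustment satisfies GH⁺.*

*For each adjustment $B$ that we construct, extension of scalars induces a bijection between thick subcategories of perfect $A$-modules and of perfect $B$-modules.*

**Corollary D.** *The $p$-complete sphere $S_p$ has an $N$-adjustment $B$ with the following properties.*

1. *$\pi_0B=\mathbb Z_p$, the groups $\pi_nB$ are finite for $n>0$, and all elements of positive degree are nilpotent.*
2. *$B$ satisfies GH⁺, and $\pi_*B$ is self-injective, triangulable and totally incoherent.*
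3. *$S_p\to B$ is an $F$-equivalence for every spectrum $F$ with $F\otimes H\mathbb F_p=0$. This includes $K(h)$, $T(h)$ and $E(h)$ for all finite $h$.*
4. *Perfect modules over $B$ and over $S_p$ have the same lattice of thick subcategories.*

These results do not decide Freyd's conjecture for the sphere itself, because GH does not pass to retracts.

### Method and credit

Adjoining elements of ever higher degree to remove obstructions to injectivity is the strategy of [SS]. A related ungraded result is that every ring embeds in a self-FP-injective ring [MV]. We adjoin square-zero modules, using the classical trivial extension by a dual module.

The key observation is that a nonzero map $f:X\to Y$ of perfect modules becomes nonzero on homotopy after tensoring with the dual $DX$. This remains true after any shift of $DX$, so $DX$ can be adjoined to the ring in arbitrarily high degrees.

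The passage from faithfulness to injectivity and fullness follows Freyd and Hovey. Proposition 4.2 is analogous to the invariance of the homological spectrum under split square-zero extensions in [BHR, §9].

Sections 2 and 3 give a purely algebraic proof of the conjecture. Sections 4–6 prove Theorem C. Section 7 gives the obstruction over uncountable fields, and Section 8 completes the proofs.

## 2. Pure-injectivity

Modules over graded rings are right modules unless stated otherwise. Homomorphisms have degree zero, and products are formed degreewise.

For a set $I$, a *summation map* for $M$ is a map $s:M^I\to M$ such that $s\iota_i=\mathrm{id}_M$ for every coordinate inclusion $\iota_i:M\to M^I$. We use the following standard criterion:

> A module is pure-injective if and only if it has a summation map for every set $I$.

See [JL, Theorem 7.1], and [CB, §3.5] for a version that includes graded modules. We call an $\mathbb E_\infty$-ring $A$ *pure-injective* if $A$ has a summation map for every $I$ in the homotopy category of $A$-modules. This agrees with the usual notion [K, §1].

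A module $M$ is *FP-injective* if, whenever $K$ is a finitely generated submodule of a finitely generated free module $F$, every map $K\to M$ extends to $F$. Equivalently, $\operatorname{Ext}^1(P,M)=0$ for all finitely presented $P$.

**Lemma 2.1.** *A module is injective if and only if it is FP-injective and pure-injective.*

*Proof.* Necessity is clear. Conversely, embed $M$ in an injective module $M'$. By FP-injectivity, $\operatorname{Hom}(P,M')\to\operatorname{Hom}(P,M'/M)$ is onto for all finitely presented $P$. Thus the embedding is pure, so it splits. ∎

Suppose that $\Lambda=R_0$ is a complete Noetherian local ring with maximal ideal $\mathfrak m$. Let $E$ be the injective hull of $k=\Lambda/\mathfrak m$. We recall Matlis duality [Ma, §18]. The module $E$ is an injective cogenerator, and each of its elements is killed by a power of $\mathfrak m$. The functor $\operatorname{Hom}_\Lambda(-,E)$ preserves finite length, and finitely generated modules are reflexive for it.

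For a right $R$-module $Q$, define a left $R$-module $Q^\vee$ by
$$(Q^\vee)_j=\operatorname{Hom}_\Lambda(Q_{-j},E),\qquad (a\theta)(q)=\theta(qa).$$

**Lemma 2.2.** *If $R_0=\Lambda$ is complete Noetherian local and each $M_j$ is finitely generated over $\Lambda$, then the $R$-module $M$ is pure-injective.*

*Proof.* Consider the functor $V\mapsto\operatorname{Hom}_\Lambda(M^\vee,V)$, with graded Hom, from $\Lambda$-modules to graded $R$-modules. It is additive and preserves products, so it carries summation maps to summation maps. By Matlis duality it sends $E$ to $M$. Since $E$ is injective, it has summation maps. ∎

## 3. Proof of the conjecture

For a left $R$-module $M$, let $R\ltimes M$ be the graded-commutative ring $R\oplus M$ in which $M^2=0$ and $mr=(-1)^{|m||r|}rm$.

**Proposition 3.1.** *Let $R$ be of finite type, with $\Lambda=R_0$ complete local. Then $R$ has a small, self-injective, totally incoherent $N$-adjustment.*

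*Proof.* Put $R(0)=R$, and define recursively
$$Q(n)=R(n)\big/\big(\mathfrak m^{n+1}R(n)+R(n)_{>n}\big),$$
$$M(n)=\Sigma^{N+2n}Q(n)^\vee\oplus\Sigma^{N+n}k,\qquad R(n+1)=R(n)\ltimes M(n).$$
Here the shifts only regrade the modules and leave the left actions unchanged. Inductively, $R(n)$ is of finite type, and $M(n)$ has finite total length and lies in degrees $\ge N+n$.

Let $R'=\bigcup_nR(n)$. Then $R'_j=R(n)_j$ for $j<N+n$. The projections give ring retractions $R'\to R(n)$. The kernel of each $R(n)\to R$ is a nilpotent ideal. Hence $R'$ is a small $N$-adjustment.

*Self-injectivity.* By Lemmas 2.1 and 2.2, it suffices to show that $R'$ is FP-injective. Let $F$ be a free $R'$-module with finite basis $(e_j)$. Let $K\subseteq F$ be generated by finitely many elements $u_i=\sum_je_ju_{ji}$, of degrees $d_i$. Given $\phi:K\to R'$, put $v_i=\phi(u_i)$. Then $\phi$ extends to $F$ exactly when $v=(v_i)$ lies in the image of the $\Lambda$-linear map
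$$\mu:\bigoplus_jR'_{|e_j|}\longrightarrow V=\bigoplus_iR'_{d_i},\qquad (m_j)_j\longmapsto\Big(\sum_jm_ju_{ji}\Big)_i .$$

Suppose that it does not. Since $E$ is a cogenerator, there is $\theta=(\theta_i):V\to E$ with $\theta\mu=0$ and $\theta(v)\ne0$. Since $V$ is finitely generated, we can choose $n$ so large that $\theta(\mathfrak m^{n+1}V)=0$, all $d_i\le n$, and all $u_{ji}$ and $v_i$ lie in $R(n)$.

Each $\theta_i$ then factors through $Q(n)_{d_i}$. It therefore defines an element
$$b_i\in\Sigma^{N+2n}Q(n)^\vee\subseteq R'$$
of degree $N+2n-d_i$.

For each $j$, the element $\sum_iu_{ji}b_i$ is the functional $q\mapsto\sum_i\theta_i(qu_{ji})$. This vanishes because $\theta\mu=0$. Thus $\sum_iu_ib_i=0$ in $F$, and applying $\phi$ gives $\sum_iv_ib_i=0$. But $\sum_iv_ib_i$ is a functional whose value at $1$ is $\theta(v)\ne0$. This contradiction shows that $\phi$ extends.

*Total incoherence.* Let $\mathfrak M=\mathfrak m\oplus R'_{>0}$ be the maximal ideal of $R'$, and put $\mathfrak M(n)=\mathfrak M\cap R(n)$. Suppose that $J$ is a nonzero proper finitely presented ideal, with minimal generating set $u_1,\dots,u_r$. The relations among the $u_i$ are generated by finitely many vectors, and by minimality their entries lie in $\mathfrak M$. Choose $n$ so that $\mathfrak M(n)$ contains these entries and all the $u_i$.

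Let $w$ generate the summand $\Sigma^{N+n}k$ of $M(n)$. Then $u_1w=0$, so $(w,0,\dots,0)$ is a relation. Hence $w\in\mathfrak M(n)R'$. However, the ring map
$$R'\to R(n+1)\to k\ltimes\Sigma^{N+n}k$$
kills $\mathfrak M(n)$ and does not kill $w$. This is a contradiction. ∎

## 4. Forcing the generating hypothesis

We use the following standard facts about an $\mathbb E_\infty$-ring $A$; see [Lu, §§7.2.4, 7.3.4].

- The perfect modules form the thick subcategory generated by $A$. They are exactly the compact modules, and exactly the dualizable ones. Up to equivalence they form a set. Tensoring with a perfect module preserves products. If $A$ is connective, perfect modules are bounded below.
- There is a functor $M\mapsto A\ltimes M$, the split square-zero extension, from $A$-modules to augmented $\mathbb E_\infty$-$A$-algebras. The underlying $A$-module is naturally $A\oplus M$, and $\pi_*(A\ltimes M)=\pi_*A\ltimes\pi_*M$. As an $(A\ltimes M)$-module, the fibre of the augmentation $\epsilon:A\ltimes M\to A$ is $\epsilon_*M$.

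Here $\epsilon_*$ denotes restriction of scalars, and $\epsilon^*$ will denote extension of scalars.

Let $A$ be connective. An *$N$-tower* over $A$ is a sequence
$$A(0)=A,\qquad A(n+1)=A(n)\ltimes M(n),$$
where $M(n)$ is an $A(n)$-module with $\pi_jM(n)=0$ for $j<N+n$. Let $B=\operatorname{colim}_nA(n)$. As an $A(n)$-module,
$$B\simeq A(n)\oplus\bigoplus_{m\ge n}M(m).\tag{4.1}$$

The augmentations $\epsilon_n:A(n+1)\to A(n)$ are retractions. Their iterated composites therefore assemble to $\mathbb E_\infty$-retractions $\rho_n:B\to A(n)$ with $\epsilon_n\rho_{n+1}\simeq\rho_n$. The map $\rho_n$ is an isomorphism on $\pi_j$ for $j<N+n$, so
$$B\simeq\lim_nA(n).\tag{4.2}$$
The kernel of each $\pi_*A(n)\to\pi_*A$ is nilpotent. Hence $B$ is an $N$-adjustment of $A$.

For perfect $A(n)$-modules $X$ and $Y$, compactness of $X$ gives
$$[B\otimes_{A(n)}X,\,B\otimes_{A(n)}Y]_B=\operatorname*{colim}_{m\ge n}\,[A(m)\otimes_{A(n)}X,\,A(m)\otimes_{A(n)}Y]_{A(m)}.$$
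Thus maps between extended modules descend to a finite stage, and idempotents descend to idempotents. The $B$-modules extended from perfect modules at some stage therefore form a thick subcategory containing $B$. Consequently, *every perfect $B$-module, and every map between such modules, is extended from some $A(n)$.*

Call an $A$-module $M$ *detecting* if $\pi_*(M\otimes_Af)\ne0$ for every nonzero map $f$ of perfect $A$-modules.

**Proposition 4.1.** *If every $M(n)$ is a detecting $A(n)$-module, then $B$ satisfies GH.*

*Proof.* Let $f$ be a nonzero map of perfect $B$-modules. Write $f=B\otimes_{A(n)}g$ for a map $g$ of perfect $A(n)$-modules. Then $g\ne0$. By (4.1), $\pi_*f$ has the nonzero map $\pi_*(M(n)\otimes_{A(n)}g)$ as a direct summand. ∎

**Proof of Theorem C(1).** Let $f:X\to Y$ be a nonzero map of perfect modules over any $\mathbb E_\infty$-ring. The map $\pi_0(DX\otimes f)$ is
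$$f_*:[X,X]\to[X,Y],$$
which sends $\mathrm{id}_X$ to $f\ne0$. So a module is detecting if it has some shift of every perfect module as a summand.

Build an $N$-tower by setting
$$M(n)=\prod_P\Sigma^{d_P}P.\tag{4.3}$$
Here $P$ runs through representatives of the equivalence classes of perfect $A(n)$-modules, and $d_P$ is chosen so that $\Sigma^{d_P}P$ has homotopy only in degrees $\ge N+n$. Proposition 4.1 applies. ∎

The next result gives the last assertion of Theorem C.

**Proposition 4.2.** *For every $N$-tower, extension of scalars induces a bijection between thick subcategories of perfect $A$-modules and of perfect $B$-modules.*

*Proof.* Write $\operatorname{Loc}(X)$ for the localizing subcategory generated by $X$. The module category of an $\mathbb E_\infty$-ring is generated by its unit, so $V\otimes X\in\operatorname{Loc}(X)$ for every module $V$.

First let $A'=A\ltimes M$, with unit $\eta$ and augmentation $\epsilon$. Let $X$ be a perfect $A'$-module. Tensoring $\epsilon_*M\to A'\to\epsilon_*A$ with $X$ gives a cofibre sequence
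$$\epsilon_*(M\otimes_A\epsilon^*X)\to X\to\epsilon_*\epsilon^*X.$$
Since $\epsilon_*$ preserves colimits, it follows that $X\in\operatorname{Loc}(\epsilon_*\epsilon^*X)$. Conversely, $\epsilon_*\epsilon^*X\simeq\epsilon_*A\otimes_{A'}X$ lies in $\operatorname{Loc}(X)$. Thus $\operatorname{Loc}(X)$ depends only on $\epsilon^*X$. In particular,
$$\operatorname{Loc}(X)=\operatorname{Loc}(\eta^*\epsilon^*X).$$
Compact objects that generate the same localizing subcategory generate the same thick subcategory [Ne, Lemma 2.2].

Generating the same thick subcategory is preserved by exact functors. By induction and descent to a finite stage, every perfect $B$-module $X$ therefore generates the same thick subcategory as $B\otimes_A\rho_0^*X$. Also $\rho_0^*(B\otimes_AY)\simeq Y$ for every $A$-module $Y$. So $B\otimes_A-$ and $\rho_0^*$, each followed by thick closure, induce inverse bijections. ∎

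## 5. Injectivity and fullness

Let $B$ be an $\mathbb E_\infty$-ring, and let $Y$ be a $B$-module with $\pi_*Y$ injective over $\pi_*B$. Then
$$[X,Y]_B\xrightarrow{\ \cong\ }\operatorname{Hom}_{\pi_*B}(\pi_*X,\pi_*Y)\quad\text{for all }B\text{-modules }X.\tag{5.1}$$
Indeed, both sides are cohomological in $X$ and take sums to products, and the map is bijective on shifts of $B$.

**Proposition 5.1.** *Suppose that $B$ satisfies GH and that $\pi_*Y$ is pure-injective for every perfect $Y$. Then $B$ satisfies GH⁺. Whenever $B$ satisfies GH⁺, the ring $\pi_*B$ is triangulable.*

*Proof.* Let $Y$ be perfect. We show that $\pi_*Y$ is FP-injective. A finitely generated submodule $K$ of a finitely generated free $\pi_*B$-module is the image of $\pi_*u$ for some map $u:F_1\to F_0$ between finite sums of shifts of $B$. Given $\phi:K\to\pi_*Y$, realize $\phi\circ\pi_*u$ by a map $v:F_1\to Y$.

The composite $\operatorname{fib}(u)\to F_1\xrightarrow{v}Y$ is zero on homotopy, so it is null by GH. Thus $v=mu$ for some $m:F_0\to Y$, and $\pi_*m$ extends $\phi$. By Lemma 2.1, $\pi_*Y$ is injective. Now (5.1) gives GH⁺.

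For the last statement, let $\mathcal N$ be the essential image of $\pi_*$ on perfect modules. It consists of injective modules, contains $\pi_*B$, and is closed under finite sums and shifts. It is closed under retracts because $\pi_*$ is fully faithful and idempotents split among perfect modules. Since $\pi_*$ commutes with $\Sigma$, the triangulation transports to $\mathcal N$. ∎

It remains to show that the tower (4.3) preserves pure-injectivity. This is the reason for using a product there.

**Lemma 5.2.** *Let $A'=A\ltimes\prod_{j\in J}P_j$, where each $P_j$ is a perfect $A$-module. For every $A$-linear map $s:A^I\to A$ there is an $A'$-linear map $s':(A')^I\to A'$ such that $\epsilon s'\simeq s\,\epsilon^I$ as maps of $A'$-modules.*

*Proof.* For an $A'$-module $V$ there are natural $A'$-linear maps
$$V^I\xleftarrow{\ c_V\ }V\otimes_AA^I\xrightarrow{\ 1\otimes s\ }V,$$
where $c_V$ is induced by the projections. If $V$ is perfect over $A$, then $c_V$ is an equivalence. On the full $\infty$-subcategory of such $V$ we thus obtain a natural transformation $s_V:V^I\to V$. For $V=\epsilon_*A$ it is $\epsilon_*s$.

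For each finite subset $U\subseteq J$, put $A_U=A\ltimes\prod_{j\in U}P_j$. The projections make these a cofiltered diagram of $A'$-algebras, and hence of $A'$-modules. Its limit is $A'$, as one sees on underlying $A$-modules. Each $A_U$ is perfect over $A$. Since products commute with limits, we may set
$$s'=\lim_Us_{A_U}:(A')^I\to A'.$$
Projection to the term $U=\varnothing$ gives the required homotopy. ∎

**Proof of Theorem C(2).** Suppose that $A$ is pure-injective, and let $B$ be the colimit of the tower (4.3). Fix a set $I$ and a summation map $s_0:A^I\to A$. Lemma 5.2 gives $A(n)$-linear maps $s_n:A(n)^I\to A(n)$ with $\epsilon_ns_{n+1}\simeq s_n\epsilon_n^I$.

The $B$-linear maps $s_n\rho_n^I$ define an element of $\lim_n[B^I,A(n)]_B$. By (4.2) and the Milnor exact sequence, this element lifts to a $B$-linear map $s:B^I\to B$. For each $i\in I$, the class $s\iota_i\in[B,B]_B=\pi_0B$ maps to $1\in\pi_0A$. Since $N\ge1$, the map $\pi_0B\to\pi_0A$ is bijective. Hence $s\iota_i=1$, and $s$ is a summation map.

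For a perfect $B$-module $Y$, the composite
$$Y^I\simeq Y\otimes_BB^I\xrightarrow{1\otimes s}Y$$
is a summation map. Applying $\pi_*$ gives one for $\pi_*Y$. As $I$ was arbitrary, $\pi_*Y$ is pure-injective. We already know that $B$ satisfies GH, so Proposition 5.1 gives GH⁺.

Conversely, suppose that an adjustment $B$ of $A$ satisfies GH⁺. Then $\pi_*B$ is self-injective, so it has summation maps. By (5.1) these are realized by summation maps $B^I\to B$. The $A$-linear composites $A^I\to B^I\to B\to A$ show that $A$ is pure-injective. ∎

## 6. Keeping the homotopy groups small

In this section $\pi_*A$ is of finite type and $\Lambda=\pi_0A$. Each homotopy group of a perfect module is then finitely generated over $\Lambda$.

Say that an $A$-module $L$ has *finite length* if $\bigoplus_j\pi_jL$ has finite length over $\Lambda$. These modules form a thick subcategory, so they are closed under tensoring with perfect modules.

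**Lemma 6.1.** *For every nonzero map $f:X\to Y$ of perfect $A$-modules, there is a module $L$ of finite length with $\pi_0(L\otimes_Af)\ne0$.*

*Proof.* Put $Z=DX\otimes_AY$, and let $z\in\pi_0Z$ correspond to $f$. Choose a maximal ideal $\mathfrak m=(a_1,\dots,a_r)$ of $\Lambda$ such that $z$ is nonzero in $(\pi_0Z)_{\mathfrak m}$. For $a\in\Lambda$, write $A/a$ for the cofibre of $a:A\to A$.

By Krull's intersection theorem, $z\notin a_1^{e_1}(\pi_0Z)_{\mathfrak m}$ for some $e_1\geq 1$. So $z$ has nonzero image in $\pi_0(A/a_1^{e_1}\otimes_AZ)_{\mathfrak m}$. Repeating this for $a_2,\dots,a_r$ gives a perfect module
$$K=A/a_1^{e_1}\otimes_A\cdots\otimes_AA/a_r^{e_r}$$
and a map $A\to K$ under which $z$ has nonzero image in $\pi_0(K\otimes_AZ)$.

For any module $V$, the group $\pi_j(A/a\otimes_AV)$ is an extension of two groups killed by $a$. Hence each $a_i^{2e_i}$ kills $\pi_*K$, and every $\pi_jK$ has finite length. Thus the truncation $T=\tau_{\le t}K$ has finite length for every $t$.

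Since $Z$ is bounded below, $\pi_0(\tau_{>t}K\otimes_AZ)=0$ for large $t$. For such $t$, the image of $z$ in $\pi_0(T\otimes_AZ)$ is nonzero. This image comes from $\pi_0(T\otimes_ADX\otimes_AX)$, because $z$ comes from $\mathrm{id}_X$. Take $L=T\otimes_ADX$. ∎

**Lemma 6.2.** *Suppose that $\Lambda$ has countably many maximal ideals, all with countable residue field. Then there are only countably many equivalence classes of $A$-modules of finite length.*

*Proof.* We induct on the total length. Let $L\ne0$ have its top homotopy group in degree $t$, and choose a simple submodule $k\subseteq\pi_tL$. The resulting map
$$\Sigma^tHk\to\tau_{\ge t}L\to L$$
is injective on homotopy, so its cofibre $L'$ has smaller length. The module $L$ is the fibre of a map $L'\to\Sigma^{t+1}Hk$. There are countably many choices of $k$, $t$ and $L'$. It remains to show that $[L',\Sigma^{t+1}Hk]_A$ is countable.

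Since $\pi_*A$ is of finite type, we can attach finitely many cells in each successive degree to obtain a perfect $P$ and a map $P\to L'$ whose cofibre has homotopy only in degrees $>t+1$. Then $[L',\Sigma^{t+1}Hk]_A$ embeds in $[P,\Sigma^{t+1}Hk]_A$. The latter has finite length over $\Lambda$, so it is countable. ∎

**Proof of Theorem C(3).** Suppose that $A(n)$ has been constructed, with $\pi_*A(n)$ of finite type and $\pi_0A(n)=\Lambda$. By Lemma 6.2, list the $A(n)$-modules of finite length as $L_0,L_1,\dots$. Put
$$M(n)=\bigoplus_{i\ge0}\Sigma^{d_i}L_i,\tag{6.1}$$
where $d_i$ is chosen so that the $i$th summand has homotopy only in degrees $\ge N+n+i$. Each $\pi_jM(n)$ has finite length, so the construction can continue, and the colimit $B$ is a small $N$-adjustment.

By Lemma 6.1 each $M(n)$ is detecting. So $B$ satisfies GH by Proposition 4.1.

If $\Lambda$ is complete local, Lemma 2.2 applies to $\pi_*Y$ for every perfect $B$-module $Y$. Proposition 5.1 then gives GH⁺. ∎

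## 7. The obstruction over uncountable fields

**Theorem 7.1.** *Let $R$ be of finite type, with $\Lambda=R_0$ local with uncountable residue field $k$. If $R$ is triangulable, then $R=k$.*

The idea is that a triangulation would make a generic member of a family of matrices infinitesimally rigid. This is impossible when the parameter is the cross-ratio of four lines.

*Proof.* Let $\mathfrak m$ be the maximal ideal of $\Lambda$, and put $\mathfrak M=\mathfrak m\oplus R_{>0}$. We first show that $\dim_k\mathfrak M/\mathfrak M^2\le3$.

Suppose instead that $a_1,\dots,a_4\in\mathfrak M$ are linearly independent modulo $\mathfrak M^2$. Let $F$ be free on $e_1,e_2$ of degree $0$. Let $G$ be free on $g_1,\dots,g_4$, with $|g_j|=|a_j|\ge0$. Define $x,y:G\to F$ by
$$x(g_1)=e_1a_1,\quad x(g_2)=e_2a_2,\quad x(g_3)=(e_1+e_2)a_3,\quad x(g_4)=e_1a_4,$$
$$y(g_1)=y(g_2)=y(g_3)=0,\quad y(g_4)=e_2a_4.$$

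*Step 1. There is $\lambda\in\Lambda$ such that $z=x+\lambda y$ satisfies $y(\ker z)\subseteq\operatorname{im}z$.*

For each degree $n$, let $Q_n$ be the cokernel of $x+ty:G_n[t]\to F_n[t]$. It is finitely generated over the Noetherian ring $\Lambda[t]$, so it has finitely many associated primes. A proper ideal cannot contain both $t-\lambda$ and $t-\lambda'$ when $\lambda$ and $\lambda'$ have different residues in $k$. Since $k$ is uncountable, we can choose $\lambda$ so that multiplication by $t-\lambda$ is injective on every $Q_n$.

Now let $g\in G_n$ satisfy $z(g)=0$. Then $(t-\lambda)y(g)=(x+ty)(g)$, so $y(g)$ is zero in $Q_n$. Setting $t=\lambda$ gives $y(g)\in\operatorname{im}z$.

*Step 2. There are $\alpha\in\operatorname{End}(F)$ and $\beta\in\operatorname{End}(G)$ with $y=\alpha z+z\beta$.*

The modules $F$ and $G$ lie in $\mathcal N$. Choose a distinguished triangle
$$G\xrightarrow{z}F\xrightarrow{i}C\xrightarrow{\partial}\Sigma G.$$
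By Step 1, $iy$ vanishes on $\ker z$. Since $C$ is injective, $iy=wz$ for some $w:F\to C$. We have $\partial w=0$, because $F$ is generated in degree $0$ and $(\Sigma G)_0=G_{-1}=0$. Hence $w=i\alpha$ for some $\alpha$. Then $i(y-\alpha z)=0$, so $y-\alpha z=z\beta$ for some $\beta$.

*Step 3. Such $\alpha$ and $\beta$ cannot exist.*

We have $z(g_j)=v_ja_j$, where
$$v_1=e_1,\quad v_2=e_2,\quad v_3=e_1+e_2,\quad v_4=e_1+\lambda e_2.$$
Write $\beta(g_j)=\sum_lg_l\beta_{lj}$, and use bars for reduction modulo $\mathfrak M$. Evaluate $y=\alpha z+z\beta$ at $g_j$ and pass to
$$F\mathfrak M/F\mathfrak M^2\cong k^2\otimes_k\mathfrak M/\mathfrak M^2.$$
Comparing coefficients of $a_j$ gives
$$\bar\alpha\bar v_j+\bar\beta_{jj}\bar v_j=\begin{cases}0&j\le3,\\ \bar e_2&j=4.\end{cases}$$
The first three equations say that $\bar e_1$, $\bar e_2$ and $\bar e_1+\bar e_2$ are eigenvectors of $\bar\alpha$. So $\bar\alpha$ is a scalar. The fourth then makes $\bar e_2$ a multiple of $\bar e_1+\bar\lambda\bar e_2$, which is false.

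Thus $\dim_k\mathfrak M/\mathfrak M^2\le3$. For all large $n$ it follows that
$$R_n=\mathfrak mR_n+\sum_{0<j<n}R_jR_{n-j}.$$
By Nakayama's lemma the term $\mathfrak mR_n$ can be dropped. So $R$ is a finitely generated graded-commutative $\Lambda$-algebra, and is therefore Noetherian. The proper ideal $\mathfrak M$ is then finitely presented, and (1.1) forces $\mathfrak M=0$. ∎

This also shows that the countability hypothesis on residue fields in Theorem C(3) cannot be removed.

**Corollary 7.2.** *Let $B$ be an $\mathbb E_\infty$-ring with $\pi_*B$ of finite type, and with $\pi_0B$ complete local with uncountable residue field $k$. If $B$ satisfies GH, then $\pi_*B=k$.*

*Proof.* By Lemma 2.2 and Proposition 5.1, $\pi_*B$ is triangulable. Apply Theorem 7.1. ∎

## 8. Completion of the proofs

Regard a graded abelian group $M$ as a chain complex with zero differential, and let $HM$ be its Eilenberg–Mac Lane spectrum. The functor $H$ is lax symmetric monoidal, because both $\mathrm{Ch}(\mathbb Z)\to\mathcal D(\mathbb Z)$ [NS, Appendix A] and $\mathcal D(\mathbb Z)\to\mathrm{Sp}$ are. There is a natural isomorphism $\pi_*HM\cong M$, compatible with multiplication. Thus a graded ring $R$ gives an $\mathbb E_\infty$-ring $HR$ with $\pi_*HR=R$, and $H$ takes graded $R$-modules to $HR$-modules. It preserves products, as one checks on homotopy groups.

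**Proof of Theorem A.** Assume (1). Applying $H$ to summation maps for $R$ shows that $HR$ is pure-injective. By Theorem C(2), $HR$ has an $N$-adjustment $B$ satisfying GH⁺. Then $\pi_*B$ is an $N$-adjustment of $R$, and it is triangulable by Proposition 5.1. This gives (3).

Clearly (3) implies (2). Assume (2), and let $R'$ be a self-injective adjustment. It has summation maps, and the composites $R^I\to(R')^I\to R'\to R$ are summation maps for $R$. This gives (1).

For the last assertion, let $R'$ be connective and self-injective. Its summation maps preserve degrees, so they induce summation maps for $R'/R'_{\ge N}$. Conversely, let $T$ be pure-injective and concentrated in degrees $0,\dots,N-1$. It has a self-injective $N$-adjustment $R'$, and $R'/R'_{\ge N}\cong T$. ∎

**Proof of Theorem B.** (1) Proposition 3.1 gives existence when $\Lambda=R_0$ is complete.

Conversely, suppose that $\Lambda$ is the degree-zero part of a connective self-injective ring. By the last assertion of Theorem A with $N=1$, it is pure-injective. The faithfully flat map $\Lambda\to\widehat\Lambda$ is pure, so $\widehat\Lambda=\Lambda\oplus C$ as $\Lambda$-modules. Since $\widehat\Lambda/\mathfrak m\widehat\Lambda=\Lambda/\mathfrak m$, we have $C=\mathfrak mC$. Hence $C\subseteq\bigcap_n\mathfrak m^n\widehat\Lambda=0$, and $\Lambda$ is complete.

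(2) If $k$ is countable, apply Theorem C(3) to $HR$ and then use Proposition 5.1. This gives a small triangulable $N$-adjustment, which is in particular of finite type. If $k$ is uncountable, Theorem 7.1 shows that a triangulable adjustment of finite type would equal $k$. This would force $R=k$. ∎

**Proof of Corollary D.** Apply Theorem C(3) to $A=S_p$, using the tower (6.1).

The adjustment is small and the kernel of $\pi_*B\to\pi_*S_p$ is nil. So (1) follows from Serre's finiteness theorem and Nishida's nilpotence theorem for the sphere. Statement (2) follows from Theorem C(3), Proposition 5.1 and (1.1). Statement (4) is Proposition 4.2.

By (4.1) and (6.1), the cofibre of $S_p\to B$ is a direct sum of spectra whose total homotopy is a finite $p$-group. Each of these lies in the thick subcategory generated by $H\mathbb F_p$. The cofibre is therefore $F$-acyclic whenever $F\otimes H\mathbb F_p=0$, which proves (3). ∎
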